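\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\sloppy

\title{Phase Relaxation in a Disordered Chain and the Exact Accuracy of
$p$-parameter Scaling from the Quasi-ballistic to the Strongly Localized
Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many parameters are needed to fix the resistance
distribution of a weakly disordered 1D Anderson chain to a given accuracy.
No assumption is made on the phase, and none on the ratio $t$ of the length
$L$ to the localization length. Outside a finite set of energies, $p$
explicit averages fix the whole distribution within
$L^{-p}(1+t)^{(p+1)/2}$ in total variation, and no other choice of $p$
continuous parameters does better. For $p=1,2$ the upper bound holds at
every energy inside the band except its center. For box disorder of width
$W$, the error of one-parameter scaling is of exact order $1/L+W^2$, so that
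it persists in the strongly localized regime. The error of two-parameter
scaling is at most of order $L^{-2}+W^3L^{-1/2}$. We also obtain the leading
corrections to the distribution and to the variance of the logarithmic
resistance, uniformly in length.
\end{abstract}

PACS numbers: 72.10.Fk, 72.15.Rn, 73.20.Fz

\newpage

When a site is added to a disordered chain, the change of its reflectance $R$
depends on the phase of the reflected wave. The statistics of the four-probe
resistance $R_4=R/T$, with $T=1-R$, therefore obey no closed equation. They
do obey one in the random phase model at weak disorder \cite{ataf,dmpk}.
There $u=\ln(1+R_4)$ has a law ${\cal H}_s$, the one-channel DMPK law, which
starts from $u=0$ and evolves by
$$ {d\over ds}\langle f\rangle_s=
\langle(1-e^{-u})f''(u)+f'(u)\rangle_s . \eqno(1) $$
Since $\langle u\rangle_s=s$, the mean fixes the distribution, as
one-parameter scaling \cite{aalr} requires. We ask how accurate this is for
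an actual chain, and how much is gained by each further parameter. In the
first half of this Letter we control the joint evolution of the phase and the
amplitude of the wave. In the latter half we deduce the law of $u$. The main
result is the exact order of the error of $p$-parameter scaling, for every
$p$, uniformly in the length and in the (weak) disorder.

\smallskip

Cohen, Roth and Shapiro \cite{crs} argued that two parameters are needed in
general, and one at weak disorder. Sen \cite{sen} found numerically that
$\langle u\rangle\sim L$ and ${\rm var}(u)\sim L^{1.57}$ while the phase
distribution is still evolving. He inferred two-parameter scaling at these
lengths, and one-parameter scaling at much larger ones. Much of the analytic
work concerns growth rates as $L\to\infty$ \cite{dg,dla,st,tex}, and it shows
that the band center is anomalous. The rigorous results known to us treat two
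separate limits. When the disorder tends to zero at a fixed ratio of $L$ to
the localization length, the transfer matrix converges in law to a diffusion
\cite{kvv}, which gives Eq.~(1). When $L\to\infty$ at fixed disorder, one has
a central limit theorem \cite{lp} with Edgeworth corrections \cite{xgl}, whose
constants depend on the disorder. In this second limit Schrader, Schulz-Baldes
and Sedrakyan \cite{sss} proved that the growth rates of the mean and the
variance satisfy the one-parameter relation at second order in the disorder,
and generically violate it at fourth order. For isotropic walks on hyperbolic
space, where the phase is uniform by construction, local limit theorems are
also available \cite{km}. The theorem below covers both limits and all regimes
between them, for the full law and with matching lower bounds.

\smallskip

We consider $\psi_{n+1}+\psi_{n-1}+\epsilon_n\psi_n=E_F\psi_n$ with
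$E_F=2\cos k$, $0<k<\pi$. The leads are perfect, and
$\epsilon_n=2\sigma v_n\sin k$ for $1\le n\le L$. The $v_n$ are independent,
with unit variance, cumulants $\kappa_j$, and a common even density $\varrho$.
This density is supported in $[-v_0,v_0]$ and has total variation at most
$v_0$. For the box of width $W$ used in \cite{sen}, one has
$\sigma^2=W^2/(48\sin^2k)$ and $\kappa_4=-6/5$. Put
$$ t=L\sigma^2,\qquad \delta_p=L^{-p}(1+t)^{(p+1)/2},\qquad
\hbox{so that}\quad \delta_1=L^{-1}+\sigma^2 . \eqno(2) $$
We say that $(N_p)$ holds if $\sin mk\ne0$ for $1\le m\le2\lceil p/2\rceil$.
Both $(N_1)$ and $(N_2)$ just mean $0<|E_F|<2$. Throughout,
$0<\sigma\le\sigma_0$ and $L\ge L_0$. The positive constants
$\sigma_0,L_0,c,C$ and those in $O(\cdot)$ depend only on $p$, $k$ and $v_0$.
{\it There is no restriction on $t$.}

The scaling parameters are defined through the Legendre function $P_z$,
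following the way moments are defined for isotropic walks \cite{kts}. With
$\lambda=z(z+1)$, let
$$ \Phi_L(z)=\langle P_z(1+2R_4)\rangle,\qquad
\ln\Phi_L=\sum_{j\ge1}\gamma_j\lambda^j\quad\hbox{near }\lambda=0 . \eqno(3) $$
Since $P_z=P_{-1-z}$, $\Phi_L$ is entire in $\lambda$. The function $P_z$ is
the regular eigenfunction of the operator in Eq.~(1) with eigenvalue
$\lambda$. Solving order by order gives
$P_z=1+\lambda u+\lambda^2[u^2/2-u+{\rm Li}_2(R)]+\cdots$, and hence
$$ \gamma_1=\langle u\rangle,\qquad
\gamma_2=\tfrac12{\rm var}(u)-\langle u\rangle+\langle{\rm Li}_2(R)\rangle .
\eqno(4) $$
The transform of ${\cal H}_s$ is $e^{s\lambda}$, so all its $\gamma_j$ with
$j\ge2$ vanish. Its variance $V(s)$ satisfies $V'=2\langle R\rangle_s$ and
$V''=2\langle T^2\rangle_s$, by Eq.~(1). It follows that $V\le s^2$, that
$V\sim s^2$ as $s\to0$, and that $V\sim2s$ as $s\to\infty$. We write
${\cal P}$ for the law of $u$ in the chain, and $\|\cdot\|_{TV}$ for the total
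variation norm.

\smallskip

\noindent{\bf Theorem.} {\it (A) Assume $(N_p)$. Then
$$ \gamma_j=L\sigma^{2j}\left[{\kappa_{2j}\over(j!)^2}+O(\delta_1)\right],
\qquad 1\le j\le p . \eqno(5) $$
If two such chains have the same $\gamma_1,\dots,\gamma_p$, then
$$ \|{\cal P}-{\cal P}'\|_{TV}\le C(\delta_p+\delta_p') . \eqno(6) $$
The two chains may differ in length, energy, disorder strength and density.

(B) Let $0<|E_F|<2$ and $s=\langle u\rangle$. Then
$$ \|{\cal P}-{\cal H}_s-\gamma_2\,\partial_s^2{\cal H}_s\|_{TV}
\le C\delta_1^2 , \eqno(7) $$
$$ {\rm var}(u)=V(s)+{\kappa_4s^2\over2L}\left(1+\langle T^2\rangle_s\right)
+O\left(\delta_1^2V(s)\right). \eqno(8) $$
If $\kappa_4\ne0$, then, with constants that also depend on $\kappa_4$,
$$ c\,\delta_1\le\inf_{s'>0}\|{\cal P}-{\cal H}_{s'}\|_{TV}
\le\|{\cal P}-{\cal H}_s\|_{TV}\le C\delta_1 . \eqno(9) $$

(C) Assume $(N_{p+1})$ and fix $L$ and $\sigma$. Assign $p$ real numbers to
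each site-energy density, in any way that is $L^1$-continuous on densities
with a common bounded support. Then there are two chains, with disorder
strengths in $[\sigma/2,2\sigma]$, which receive the same numbers but have
$\|{\cal P}-{\cal P}'\|_{TV}\ge c\,\delta_p$.}

\smallskip

We begin with the phase. Write a real solution as $\alpha+\bar\alpha$, where
$\alpha=|\alpha|e^{i\phi/2}$ is its plane-wave component $\propto e^{ikn}$.
Then $e^{i\phi}$ is the ratio of the two counter-propagating amplitudes. One
site acts by $\alpha\mapsto e^{ik}\alpha$, followed by
$\alpha\mapsto\alpha+i\sigma v_n(\alpha+\bar\alpha)$. This is an element $g_n$
of $SL(2,\mathbb R)$. For the product $g=g_L\cdots g_1$ and $|\alpha|=1$ one
has $|g\alpha|^2=1+2R_4+2\sqrt{R_4(1+R_4)}\cos(\phi-\phi_0)$ for some
$\phi_0$. By Laplace's integral, the $\phi$-average of $|g\alpha|^{2z}$ is
$P_z(1+2R_4)$.

As in \cite{lp,tex}, we let $({\cal M}F)(\alpha)=\langle F(g_1\alpha)\rangle$
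act on functions $F=|\alpha|^{2z}f(\phi)$. We regard it as an operator
${\cal M}_z$ on $f$, and write $z=y+i\tau$. At $z=0$ it is the Markov operator
of the phase. We have ${\cal M}=D\langle e^{\sigma vX}\rangle$, where $D$ is
the rotation and
$X=i(\alpha+\bar\alpha)(\partial_\alpha-\partial_{\bar\alpha})$. On
$e_m=e^{im\phi}$,
$$ De_m=e^{2ikm}e_m,\qquad
Xe_m=i\,[\,2m\,e_m+(z+m)e_{m-1}-(z-m)e_{m+1}] . \eqno(10) $$
Writing $[f]$ for the $\phi$-average of $f$, we get
$$ \Phi_L(z)=[{\cal M}_z^Le_0] . \eqno(11) $$

Unless stated otherwise, $p$ is now even and $(N_p)$ holds. We first bring the
Taylor series of ${\cal M}$ to a normal form. Consider formal series
$\sum_j\sigma^{2j}Y_j$, where the entries $(m',m)$ of $Y_j$ are polynomials in
$z$ of degree at most $2j$ and vanish for $|m-m'|>2j$. These series form an
algebra, which contains ${\cal M}$ because $\varrho$ is even. Call an entry
{\it resonant} if $e^{2ik(m-m')}=1$. There are unique $U=1+\cdots$ and
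$K=D+\cdots$ in this algebra such that ${\cal M}U=UK$, $U-1$ has no resonant
entries, and $K$ has only resonant ones. Indeed, at order $j$ the equation
prescribes $DU_j-U_jD-K_j$ in terms of lower orders, and this fixes $U_j$ and
$K_j$. By $(N_p)$, the off-diagonal part $B$ of $K$ connects only indices with
$|m-m'|>p$. It therefore starts at order $\sigma^{p+2}$. Write
$$ \mu_m=K_{mm}=e^{2ikm}\exp\sum_{j\ge1}\sigma^{2j}\omega_j^{(m)},
\qquad A_m=U_{0m}(U^{-1})_{m0} . \eqno(12) $$
Eq.~(10) gives $\omega_1^{(m)}=(X^2)_{mm}/2=\lambda-3m^2$. We need three
further facts.

(i) {\it The coefficients of $\sigma^{2j}$ in $\ln\mu_m$ and in $A_m$ are
polynomials in $\lambda$ of degree at most $j$.} The matrix $X$ is
tridiagonal, and $X_{m+1,m}X_{m,m+1}=\lambda-m(m+1)$. For non-integer $z$ it
is therefore conjugate to $X(-1-z)$ by a diagonal matrix. The recursion carries
this conjugation over to $U$ and $K$. Hence $\mu_m$ and $A_m$ are invariant
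under $z\mapsto-1-z$.

(ii) {\it At $z=0$ one has $\mu_0=1$, $B_{m0}=0$ and
$A_m=(U^{-1})_{m0}=\delta_{m0}$.} Here $Xe_0=0$, and the recursion gives
$Ue_0=Ke_0=e_0$.

(iii) {\it The coefficient of $\lambda^j$ in $\omega_j^{(m)}$ does not depend
on $m$, and for $j\le p$ it equals $\kappa_{2j}/(j!)^2$.} Keep only the pure
powers of $a=\sigma z$, an operation which respects products. Then
$D^{-1}{\cal M}$ becomes multiplication by
$G(\phi)=\langle e^{2av\sin\phi}\rangle$. By the recursion, $U$ and $D^{-1}K$
also become multiplications, by $U(\phi)$ and $\tilde K(\phi)$ say. This
proves the independence of $m$. The equation now reads
$G(\phi)U(\phi)=U(\phi-2k)\tilde K(\phi)$, so
$[\ln\tilde K]=[\ln G]=\sum_j\kappa_{2j}a^{2j}/(j!)^2$. Finally,
$\tilde K-[\tilde K]=O(a^{p+2})$ gives
$\ln[\tilde K]=[\ln\tilde K]+O(a^{2p+4})$.

From now on $r_m=Ue_m$, $b_m=(U^{-1})_{m0}$, $B$, $A_m$ and the exponent in
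Eq.~(12) are truncated after order $\sigma^{2p+2}$. Only a fixed finite range
of $m$ will occur. Let $h=\sigma(1+|z|)$ be small. Then $e^{\sigma vX}$ is
uniformly bounded on $C^1$, and Taylor's formula gives, in the $C^1$ norm,
$$ {\cal M}r_m=\mu_mr_m+\sum_{m'\ne m}B_{m'm}r_{m'}+O(h^{2p+4}),\qquad
e_0=\sum_mb_mr_m+O(h^{2p+4}) . \eqno(13) $$
For real $z$ the operator ${\cal M}$ is positive,
${\rm Re}\,r_0=1+O(h^2)$, and
${\cal M}\,{\rm Re}\,r_0\le e^{\sigma^2\lambda+Ch^4}{\rm Re}\,r_0$. Also
$|{\cal M}_z^nf|\le{\cal M}_y^n|f|$. So for small $\sigma(1+|y|)$, and all $n$
and $\tau$,
$$ \|{\cal M}_z^n\|_\infty\le
2\exp\{n\sigma^2y(y+1)+Cn\sigma^4(1+|y|)^4\} . \eqno(14) $$

\smallskip

Finite-order perturbation theory cannot reach arbitrarily long chains or
arbitrarily large $\tau$. The next two lemmas cover these ranges. The first
combines Le Page's H\"older contraction \cite{lp} with a two-norm argument of
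the kind used in \cite{kl}.

\smallskip

\noindent{\bf Lemma 1.} {\it There is $z_0>0$, independent of $\sigma$, such
that for $|z|\le z_0$ and all $n$,
$$ \Phi_n(z)=A(z)\mu(z)^n+O(e^{-cn\sigma^2}) . \eqno(15) $$
Here $A$ and $\mu$ are analytic and equal $1$ at $z=0$. There is a functional
$\nu$, uniformly bounded on $C^1$, with $\nu{\cal M}=\mu\nu$ and
$\nu(e_0)=1$. Moreover, given $0<\tau_1<\tau_2$, one has
$|\Phi_n(z)|\le Ce^{-cn\sigma^2}$ for $\tau_1\le|\tau|\le\tau_2$ and
$|y|\le c$. In this last statement $c,C,\sigma_0$ also depend on
$\tau_1,\tau_2$.}

\noindent{\it Proof.} Use the norm $\|f\|=\|f\|_\infty+|f|_{1/2}$, where
$|f|_{1/2}$ is the H\"older seminorm of exponent $1/2$ for the distance
$d(\phi,\phi')=|\sin((\phi-\phi')/2)|$. For bounded $z$, a matrix $g$ acts
with norm at most $C\|g\|^C$. By Eq.~(14), ${\cal M}_z^n$ is therefore analytic
and uniformly bounded when $z$ and $n\sigma^2$ are bounded.

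Take $z=i\tau$ with $|\tau|\le\tau_2$, so that $\|{\cal M}\|_\infty\le1$. For
unit $\alpha,\alpha'$ we have
$d(g\phi,g\phi')=d(\phi,\phi')/(|g\alpha||g\alpha'|)$. Use the Cauchy--Schwarz
inequality and Eq.~(14) at $y=-1/2$. They show that
$n_1=\lceil10/\sigma^2\rceil$ steps reduce the mean of $d^{1/2}$ by at least a
factor $2$. Thus
$|{\cal M}^{n_1}f|_{1/2}\le\frac12|f|_{1/2}+C\|f\|_\infty$. For $n=jn_1$,
iteration gives $|{\cal M}^nf|_{1/2}\le2^{-j}|f|_{1/2}+2C\|f\|_\infty$.

Now fix $j$ and let $\sigma\to0$. For each $m$, Eq.~(13) gives
${\cal M}^ne_m=e^{2ikmn+10j(\lambda-3m^2)}e_m+o(1)$ in the supremum norm.
Fourier series converge uniformly over the H\"older unit ball. Hence
$\|{\cal M}^nf\|_\infty\le e^{-10j\tau^2}|[f]|+(3e^{-30j}+o(1))\|f\|$.
Combining the two estimates, with $C$ independent of $j$,
$$ \|{\cal M}^{2n}f\|\le Ce^{-10j\tau^2}|[f]|+(C2^{-j}+o(1))\|f\| .
\eqno(16) $$
Choose $j$ large and then $\sigma_0$ small. For $|\tau|\ge\tau_1$ we obtain
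$\|{\cal M}^{2n}\|\le1/4$. At $z=0$, apply Eq.~(16) to $f-[f]$, with a separate
choice of $j$. This makes ${\cal M}^{2n}$ as close as we wish to the projector
$f\mapsto[f]$. By Cauchy's estimate, both conclusions survive (with $1/2$ for
$1/4$) a small change of $z$, uniformly in $\sigma$. The first gives the last
statement of the lemma. The second gives an analytic rank-one spectral
projector $\Pi$ close to $[\,\cdot\,]$. It commutes with ${\cal M}$, and
$\|{\cal M}^{2n}(1-\Pi)\|\le1/2$. Take $A=[\Pi e_0]$, $\nu(f)=[\Pi f]/A$ and
$\mu=\nu({\cal M}e_0)$. $\Box$

\smallskip

\noindent{\bf Lemma 2.} {\it For $|y|\le1+2/\sqrt t$ and all real $\tau$,}
$$ |\Phi_L(y+i\tau)|\le e^{C(1+t)}(1+\sigma^2\tau^2)^{-cL} . \eqno(17) $$

\noindent{\it Proof.} First let $y=-1/2$. The group then acts unitarily on
$L^2(d\phi)$, whose norm we use, and $|\lambda|=\tau^2+1/4$. For $j=1,2,3$ put
$X_j=D^jXD^{-j}$ and $\chi_j(q,a)=\int q(v)e^{avX_j}dv$, where $q$ is a
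probability density. With $\chi_j=\chi_j(\varrho,\sigma)$ we have
${\cal M}^3=\chi_1\chi_2\chi_3D^3$.

The numbers $1,e^{2ik},e^{-2ik}$ are distinct. By Eq.~(10) and the Vandermonde
determinant, the $X_j$ represent a basis of the Lie algebra. So
$e^{a_1X_1}e^{a_2X_2}e^{a_3X_3}$ gives coordinates on the group near the
identity. In these coordinates the Casimir operator is a second-order
differential operator with smooth coefficients independent of $z$. Matrix
elements are its eigenfunctions, with eigenvalue $\lambda$. Let $a$ be small,
and let $q$ be smooth with support in $[-v_0-1,v_0+1]$. Two integrations by
parts give
$$ \|\chi_1(q,a)\chi_2(q,a)\chi_3(q,a)\|\le
C\,{1+\|q'\|_1^2+\|q''\|_1\over a^2\tau^2} . \eqno(18) $$
For $\sigma|\tau|\ge1$, let $q$ be $\varrho$ mollified on the scale
$1/(\sigma|\tau|)$. Bounded variation gives
$\|q-\varrho\|_1\le C/(\sigma|\tau|)$, $\|q'\|_1\le C$ and
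$\|q''\|_1\le C\sigma|\tau|$. Hence $\|{\cal M}^3\|\le C_1/(\sigma|\tau|)$ for
some $C_1\ge1$.

Next let $\sigma|\tau|\le2C_1$ and $|\tau|\ge\tau_0$, a large constant. Fix a
smooth $q$ and put $\chi_j'=\chi_j(q,a)$ with $a=C_2/|\tau|$. By Eq.~(18) we
can choose $C_2$ so that $\|\chi_1'\chi_2'\chi_3'\|\le1/2$. The density
$\varrho$ is bounded and has bounded support, so its characteristic function
obeys $1-\hat\varrho(\xi)^2\ge c\min(\xi^2,1)$. Therefore
$$ |1-\hat q(a\xi)|^2+|1-\hat\varrho(\sigma\xi)|^2\le
C(\sigma\tau)^{-2}\,[1-\hat\varrho(\sigma\xi)^2] . $$
For a unit vector $f$, set $f_3=f$, $f_2=\chi_3f$, $f_1=\chi_2f_2$, and
$$ \Delta=1-\|\chi_1\chi_2\chi_3f\|^2
=\sum_j\left(\|f_j\|^2-\|\chi_jf_j\|^2\right). $$
By the spectral theorem for $iX_j$, both $\|(1-\chi_j)f_j\|$ and
$\|(1-\chi_j')f_j\|$ are at most $C\sqrt\Delta/(\sigma|\tau|)$. The same bound
follows for $\|f_j-f\|$, and then for $\|f-\chi_1'\chi_2'\chi_3'f\|$. This last
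norm is at least $1/2$, so $\Delta\ge c\sigma^2\tau^2$.

The two cases give $\|{\cal M}^3\|\le(1+\sigma^2\tau^2)^{-c}$ for
$|\tau|\ge\tau_0$. Together with $\|{\cal M}\|\le1$, this proves Eq.~(17) on
$y=-1/2$. On the line $y=Y=2+4/\sqrt t$, Eq.~(14) gives
$\ln|\Phi_L|\le C(1+t)$. Between the two lines $\ln|\Phi_L|$ is subharmonic and
bounded above. Seen from a point with $-1/2<y\le Y/2$, the set
$\{-1/2+i\tau':|\tau'|\ge|\tau|\}$ has harmonic measure at least
$(Y-y)/(2Y+1)\ge1/5$. This gives Eq.~(17) at such points. The symmetry
$z\mapsto-1-z$ covers $y<-1/2$. $\Box$

\smallskip

In this latter half we turn to the resistance. The natural variable is
$\zeta=z\sqrt t$, and the natural scale of $\lambda$ is
$\ell=t^{-1}+t^{-1/2}$. We have $|\lambda|\le\ell(1+|\zeta|)^2$ and
$\sigma^2\ell\le2\delta_1$. Also, $\delta_p$ and $L(\sigma^2\ell)^{p+1}$ agree
up to constant factors. Put $\Gamma_p=\sum_{j\le p}\gamma_j\lambda^j$.

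\smallskip

\noindent{\bf Lemma 3.} {\it Assume $(N_p)$, with $p$ even or odd. Then Eq.~(5)
holds, and in the strip $|{\rm Re}\,\zeta|\le2$,}
$$ |e^{-\gamma_1z}(\Phi_L-e^{\Gamma_p})|\le C\delta_p(1+|\zeta|)^{-4}
\qquad\hbox{\it for }|\zeta|\le\ln L, \eqno(19) $$
$$ |e^{-\gamma_1z}\Phi_L|\le Ce^{-|\zeta|^2/2}+C\delta_p(1+|\zeta|)^{-4}
\qquad\hbox{\it for all }\zeta . \eqno(20) $$

\noindent{\it Proof.} Let $p$ be even. We construct a disc ${\cal D}$
containing $|\zeta|\le\ln L$, on which $h$ is small, and on it an analytic
function $\Psi=\tilde\Gamma+{\cal E}$. Here
$\tilde\Gamma=\sum_{j=1}^p\tilde\gamma_j\lambda^j$ will have coefficients that
obey Eq.~(5), and
$$ |{\cal E}|\le C\delta_p(1+|\zeta|)^{2p+4},\qquad
|{\cal E}|\le1+C\sigma^2|\zeta|^2\qquad\hbox{on }{\cal D}, \eqno(21) $$
$$ |e^{-\tilde\gamma_1z}(\Phi_L-{\bf 1}_{\cal D}\,e^\Psi)|\le
CL^{-p}(1+|\zeta|)^{-4}\qquad\hbox{in the strip.} \eqno(22) $$
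Fix a small $\eta=\eta(p)>0$. There are two cases.

{\it Case $t\le L^\eta$.} Let ${\cal D}$ be the disc $|\zeta|\le L^\eta$. There
$h\le2L^{\eta-1/2}$ and $Lh^4\le1$. For $n\le L$, $|\mu_m^n|$ thus agrees with
$|e^{n\sigma^2(\lambda-3m^2)}|$ up to constant factors. Expand $e_0$ in
Eq.~(11) by Eq.~(13), and apply three times the identity
$$ {\cal M}^nr_m=\mu_m^nr_m+
\sum_{l<n}\mu_m^{n-1-l}{\cal M}^l({\cal M}-\mu_m)r_m . $$
The explicit terms with $i=0,1,2$ factors of $B$ are
$$ S_i=\sum_{m_0,\dots,m_i}b_{m_0}B_{m_1m_0}\cdots B_{m_im_{i-1}}[r_{m_i}]
\sum_{n_0+\cdots+n_i=L-i}\mu_{m_0}^{n_0}\cdots\mu_{m_i}^{n_i} . $$
In $S_0$ we replace $b_m[r_m]$ by $A_m$, which differs from it by
$O(h^{2p+4})$. Every other term contains three factors of $B$ or an error term
of Eq.~(13). By Eq.~(14), on all of ${\cal D}$,
$$ |\Phi_L-S_0-S_1-S_2|\le C(L^3h^{3p+6}+Lh^{2p+4})\,e^{ty(y+1)}
\le CL^{-p-1/2}e^{ty(y+1)} . \eqno(23) $$
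In $S_1$ we have $|m_0|+|m_1|>p$, so $b_{m_0}[r_{m_1}]=O(h^{p+2})$. In $S_2$
some $m_i$ is nonzero, and this supplies a factor $e^{-3\sigma^2n_i}$. Hence
$$ |S_1+S_2|\le Ch^{2p+4}L\min(L,\sigma^{-2})\,|\mu_0^L| . \eqno(24) $$
Further, $S_0=\mu_0^LZ$ with
$$ Z=A_0+\sum_{m\ne0}A_me^{2ikmL}e^{-t(3m^2+\pi_m)},\qquad
\pi_m=\sum_{j=2}^{p+1}\sigma^{2j-2}(\omega_j^{(0)}-\omega_j^{(m)}) .
\eqno(25) $$
By (i) and (iii), $A_m-\delta_{m0}$ and $\pi_m$ are polynomials without
constant term in the two variables $\sigma^2$ and $\sigma^2\lambda$. Freeze $t$
and the phases $e^{2ikmL}$. Then $|Z-1|\le1/2$ on a fixed bidisc in these two
variables, uniformly in the frozen quantities. So $\ln Z$ equals its Taylor
polynomial of total degree $p$, up to $O(h^{2p+2})$. In that polynomial the
coefficient of $\lambda^j$ is $O(\sigma^{2j})$, and it vanishes for $j=0$ by
(ii).

Put $\Psi=L\ln\mu_0+\ln Z+\ln(1+(S_1+S_2)/S_0)$. Let $\tilde\Gamma$ be the sum
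of this Taylor polynomial and $L\sum_{j\le p}\sigma^{2j}\omega_j^{(0)}$. Its
coefficients obey Eq.~(5), by (i) and (iii). We have ${\cal E}(0)=0$ and
$$ |{\cal E}|\le CLh^{2p+2}\,[1+h^2\min(L,\sigma^{-2})] . $$
If $t\le1$, then $h\le(1+|\zeta|)/\sqrt L$, and the first bound in Eq.~(21)
follows. If $t>1$, then $|{\cal E}|\le CL\sigma^{2p+2}(1+|z|)^{2p+4}$, and
${\cal D}$ contains the unit $z$-disc. Since $\lambda$ is a local coordinate at
$z=0$, we can move the Taylor polynomial of ${\cal E}$ of degree $p$ in
$\lambda$ into $\tilde\Gamma$. Its coefficients are $O(L\sigma^{2p+2})$, so
Eq.~(5) is preserved. What remains obeys
$$ |{\cal E}|\le CL\sigma^{2p+2}|z|^{p+1}(1+|z|)^{p+3}, \eqno(26) $$
which again gives the first bound in Eq.~(21). For small $\eta$, that bound is
below $1$ on ${\cal D}$.

Inside ${\cal D}$, Eq.~(22) follows from Eq.~(23), because $ty^2\le4$ and
$|(t-\tilde\gamma_1)y|\le C\delta_1\sqrt t\le C$. Outside ${\cal D}$, split the
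power in Eq.~(17) into two equal factors, noting that
$\sigma^2\tau^2=({\rm Im}\,\zeta)^2/L$. One factor is at most
$C(1+|\zeta|)^{-4}$, by Bernoulli's inequality. The other is at most
$\exp(-cL^{2\eta})$, which outweighs $L^pe^{C(1+t)}$.

{\it Case $t>L^\eta$.} Let ${\cal D}$ be the disc $|z|\le z_0$, and let
$\Psi=\ln A+L\ln\mu$. Applying $\nu$ to Eq.~(13) gives
$$ (\mu-\mu_m)\nu(r_m)=\sum_{m'\ne m}B_{m'm}\nu(r_{m'})+O(\sigma^{2p+4}) . $$
Since $\nu(r_0)=1+O(\sigma^2)$, the equation for $m=0$ yields
$\mu-\mu_0=O(\sigma^{p+2})$. For $m\ne0$ we then have
$|\mu|-|\mu_m|\ge\sigma^2$, so $\nu(r_m)=O(\sigma^p)$. Returning to $m=0$ gives
$\mu-\mu_0=O(\sigma^{2p+2})$.

To find $A$, take the auxiliary length
$n=\lceil C_3\sigma^{-2}\ln(1/\sigma)\rceil$, which falls under the first case.
Choose $C_3$ so large that the error in Eq.~(15) and the terms $m\ne0$ in
Eq.~(25) are $O(\sigma^{2p})$. On ${\cal D}$, both $|\mu_0|^{-n}$ and
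$e^{n\sigma^2y(y+1)}$ are $O(\sigma^{-2C_3z_0})$. Comparing Eq.~(15) with
Eqs.~(23)--(25) at length $n$ gives
$A=A_0+O(\sigma^{2p-4C_3z_0}\ln(1/\sigma))$. Decrease $z_0$ until
$4C_3z_0\le\eta$. The error is then $O(\sigma^{2p-2\eta})$. This is
$O(L\sigma^{2p+2})$, because $t>L^\eta\ge\sigma^{-2\eta}$.

It follows that $\Psi=\tilde\Gamma+O(L\sigma^{2p+2})$, with $\tilde\Gamma$
built as before but with $A_0$ in place of $Z$. The same Taylor subtraction
gives Eq.~(26), and hence both bounds in Eq.~(21). For Eq.~(22), split Eq.~(17)
as before. If $|\tau|\ge\tau_2$ and $\tau_2$ is a large constant, the second
factor outweighs $e^{C(1+t)}$ by $e^{-t}$. For $|\tau|\le\tau_2$, Lemma 1 with
$\tau_1=z_0/2$ bounds the left side of Eq.~(22) by $Ce^{-ct+C\sqrt t}$, while
$|\zeta|\le C\sqrt t$. Both bounds suffice, since $t>L^\eta$. This completes
the construction.

{\it Conclusion.} By Eq.~(5) for the $\tilde\gamma_j$, on ${\cal D}$,
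$$ \tilde\Gamma-\tilde\gamma_1z=\zeta^2+O\left((h^2+\delta_1)|\zeta|^2\right).
\eqno(27) $$
So Eqs.~(21) and (22) give $\Phi_Le^{-\tilde\Gamma}=1+O(\delta_p)$ for
$|\zeta|\le1$. These points cover the disc $|\lambda|\le\ell/3$, because the
root $z$ with $y\ge-1/2$ satisfies $|\lambda|\ge|z|(1+|z|)/3$. Cauchy's estimate
for the logarithm yields $|\gamma_j-\tilde\gamma_j|\le C\delta_p\ell^{-j}$.
This proves Eq.~(5), and with it Eq.~(27) for $\Gamma_p$. It also allows us to
replace $\tilde\gamma_1$ by $\gamma_1$ in Eq.~(22), and it shows that
$|\Psi-\Gamma_p|\le C\delta_p(1+|\zeta|)^{2p+4}$.

By Eqs.~(21) and (27), both $|e^{\Psi-\gamma_1z}|$ and
$|e^{\Gamma_p-\gamma_1z}|$ are at most $Ce^{-|\zeta|^2/2}$ in the part of the
strip inside ${\cal D}$. Eqs.~(19) and (20) follow, on using
$|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$. For odd $p$, $(N_p)$ is the same as
$(N_{p+1})$. We apply the result for $p+1$ and use the same inequality to
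remove $\gamma_{p+1}\lambda^{p+1}=O(\delta_p(1+|\zeta|)^{2p+2})$. $\Box$

\smallskip

It remains to pass from transforms to distributions. Let $s>0$. Let ${\cal N}$
be a finite linear combination of ${\cal H}_s$, $\partial_s^2{\cal H}_s$ and
laws of chains with $t\le4s$. Write $w=1+2R_4$ and
$\hat{\cal N}(z)=\int P_z(w)\,d{\cal N}$.

\smallskip

\noindent{\bf Lemma 4.} {\it If
$|e^{-sz}\hat{\cal N}(z)|\le\theta\,(1+|z|\sqrt s)^{-4}$ on the two lines
$y=\pm1/\sqrt s$, then}
$$ \int\left[1+{(u-s)^2\over\min(s,s^2)}\right]d|{\cal N}|\le C\theta .
\eqno(28) $$

\noindent{\it Proof.} By Lemma 2, $\hat{\cal N}=O(|z|^{-4})$ at infinity for
$-1/2\le y\le1/\sqrt s$. Use the Mehler--Fock inversion formula and the
identity $Q_z-Q_{-1-z}=\pi\cot(\pi z)P_z$ \cite{leb}. They give ${\cal N}$ a
density in $w$,
$$ f(w)={1\over2\pi i}\int_{{\rm Re}\,z=y}(2z+1)\,Q_z(w)\,\hat{\cal N}(z)\,dz . $$
This holds first for $y=-1/2$, and then throughout the above range by a shift
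of contour. Heine's integral gives $|Q_z|\le Q_y$. With
$\ell_s=s^{-1}+s^{-1/2}$, we obtain $|f|\le C\theta\ell_se^{sy}Q_y(w)$ for
$y=1/\sqrt s$, and also for $y=-1/\sqrt s$ if $s\ge4$.

For $s\le4$ take $y=1/\sqrt s$. The measure $\ell_sQ_y(w)dw$ has transform
$\ell_s/(\ell_s-\lambda)$. It is therefore the average of ${\cal H}_{s'}$ over
an exponential variable $s'$ of mean $1/\ell_s\le s$. Its mass is $1$, and its
second moment in $u$ is at most $4s^2$. This gives Eq.~(28). For $s\ge4$ use
$Q_y(w)\le Cw^{-1-y}(1+\ln^+(1/u))$, valid for $|y|\le1/2$, and give $y$ the
sign of $u-s$. The density in $u$ is then at most
$C\theta s^{-1/2}e^{-|u-s|/\sqrt s}(1+\ln^+(1/u))$, and Eq.~(28) follows.
$\Box$

\smallskip

We can now prove the upper bounds in the Theorem. For Eq.~(6), let $L\le L'$
and $s=\gamma_1$. By Eq.~(5), $t/s$ and $t'/s$ are close to $1$. Where
$|z|\sqrt s\le\frac12\ln L$, apply Eq.~(19) to both chains, which have the same
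$\Gamma_p$. Elsewhere apply Eq.~(20), whose Gaussian term is there at most
$CL^{-p}(1+|\zeta|)^{-4}$. Lemma 4 with $\theta=C(\delta_p+\delta_p')$ gives
Eq.~(6). The same argument with $p=1$, and ${\cal H}_s$ in place of
${\cal P}'$, gives the upper bound in Eq.~(9).

For Eq.~(7), take $p=2$. The transform of
${\cal H}_s+\gamma_2\partial_s^2{\cal H}_s$ is
$e^{s\lambda}(1+\gamma_2\lambda^2)$. It differs from $e^{\Gamma_2}$ by at most
$|\gamma_2\lambda^2|^2\max(|e^{\Gamma_1}|,|e^{\Gamma_2}|)$. Since
$|\gamma_2\lambda^2|\le C\delta_1(1+|\zeta|)^4$ and $\delta_2\le\delta_1^2$,
Lemma 4 applies with $\theta=C\delta_1^2$. This proves Eq.~(7). Next integrate
$(u-s)^2$, using Eq.~(28) and
$\langle(u-s)^2\rangle_{s'}=V(s')+(s'-s)^2$. We get
$$ {\rm var}(u)=V(s)+\gamma_2\,[V''(s)+2]+O(\delta_1^2V(s)) . $$
By Eq.~(5), $\gamma_2=\kappa_4s^2/(4L)+O(\delta_1t^2/L)$. Since
$t^2/L\le C\delta_1V(s)$, Eq.~(8) follows.

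\smallskip

For the lower bounds we test against $P_{i\tau}$ with $0\le\tau\le1/\sqrt t$.
These functions are bounded by $1$, by Laplace's integral. Suppose that on this
segment two laws have transforms $e^\Gamma+O(\delta_{p+1})$ and
$e^{\Gamma'}+O(\delta_{p+1})$, with $|e^\Gamma|\ge c$ and
$\Gamma'-\Gamma=\sum_{j=1}^{p+1}d_j\lambda^j$. Along the segment,
$|\lambda|/\ell$ increases from $0$ to at least $1/\sqrt2$. Lagrange
interpolation at the points where it equals $j/(2p+2)$, $0\le j\le p+1$, gives
$\sup|\Gamma'-\Gamma|\ge c\max_j|d_j|\ell^j$. Now $\Gamma'-\Gamma$ is continuous
and starts from $0$. Hence
$$ \|{\cal P}-{\cal P}'\|_{TV}\ge
c\min\left(1,\max_j|d_j|\ell^j\right)-C\delta_{p+1} . \eqno(29) $$
By Eqs.~(19) and (27), this applies to chains that satisfy $(N_{p+1})$. Note
that $\delta_{p+1}/\delta_p\le\delta_1$ is small. Take $p=1$ and
${\cal P}'={\cal H}_{s'}$. Then $|d_2|\ell^2=|\gamma_2|\ell^2\ge c\delta_1$ for
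every $s'$, which completes Eq.~(9).

For (C), let $x$ range over a fixed small sphere about the origin of
$\mathbb R^{p+1}$. Give $v$ the density
$$ \varrho_x(v)={1\over2\sqrt3}\Big[1+\sum_{j=1}^{p+1}x_jP_{2j}(v/\sqrt3)\Big],
\qquad|v|\le\sqrt3 . $$
After rescaling to unit variance, these chains satisfy our assumptions with a
common $v_0$. Eq.~(5) is homogeneous, so it holds with the unrescaled cumulants
$\kappa_{2j}(x)$ for $j\le p+1$. The even moments up to order $2p+2$ depend on
$x$ through an invertible triangular affine map. So
$x\mapsto(\kappa_2,\dots,\kappa_{2p+2})$ is injective, and by compactness its
values at $x$ and $-x$ differ by at least $c$. By the Borsuk--Ulam theorem,
some pair $x,-x$ receives the same $p$ numbers. For this pair, Eq.~(5) gives
$|d_j|\ge cL\sigma^{2j}$ for some $j\le p+1$. As $\sigma^2\ell\le1$, we get
$|d_j|\ell^j\ge cL(\sigma^2\ell)^{p+1}\ge c\delta_p$. Eq.~(29) now proves (C),
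and the proof of the Theorem is complete.

\smallskip

We finally return to the picture proposed in \cite{sen}. For box disorder,
Eq.~(9) confirms that a second parameter is present, but the picture changes in
three respects. First, unequal exponents of the mean and the variance are not
evidence for it. The logarithmic slope of $V(s)$ already passes from $2$ to $1$
within the one-parameter family. For $W=1$ and $E_F=1.6$, our formula gives
$\sigma^2=1/17.28\simeq0.058$, which is the slope of $\langle u\rangle$ reported
in \cite{sen}. The range $10\le L\le80$ of the exponent $1.57$ is then about
$0.6\le t\le4.6$, in the middle of this crossover. A test that works at every
length is whether $\gamma_2$ in Eq.~(4) vanishes. Second, the relaxation of the
phase enters through the factor $Z$ of Eq.~(25), and it contributes only
$O(\sigma^4)$ to $\gamma_2$. The leading term $\kappa_4L\sigma^4/4$ comes from
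the kurtosis of the disorder. Third, the second parameter does not drop out as
$L\to\infty$. The one-parameter error saturates at order $\sigma^2$, while the
two-parameter error $\delta_2$ tends to zero.

We have not evaluated $\sigma_0$ or $L_0$, so the comparison at $W=1$ is an
interpretation and not a consequence of the Theorem. The band center, strong
disorder, and asymmetric or singular site distributions are not covered by our
proof.

\bigskip

\end{document}
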